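\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Operators on tight by support spaces]{Operators on tight by support spaces are diagonal plus strictly singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded operator on a Banach space with a tight by support basis, or on any of its block subspaces, is the sum of a diagonal operator and a strictly singular one. This follows from a theorem valid for all unconditional bases: an operator which commutes with the coordinate projections modulo strictly singular operators is a strictly singular perturbation of its diagonal. The proof rests on the recent solution of the Koml\'os conjecture. We also build a tight by support space in which the decomposition fails for an operator from a block subspace into the whole space.
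\end{abstract}

\maketitle

The theory of Banach spaces with few operators starts from two theorems of W.T.~Gowers and B.~Maurey \cite{GM0}. One is an example: there exists a hereditarily indecomposable (HI) space. The other is a general principle, independent of any construction: on every complex HI space each operator is a multiple of the identity plus a strictly singular operator, that is, one which is bounded below on no infinite-dimensional subspace.

For spaces with an unconditional basis the counterpart of the HI property is \textit{tightness by support} \cite{G3,FR}: no two infinite-dimensional subspaces with disjoint supports are isomorphic. It defines one of the classes in Gowers' list of unavoidable subspaces \cite{G3}. Here too there is an example, Gowers' space $X_U$ \cite{G}, and every operator on $X_U$ is diagonal plus strictly singular \cite[Theorem 29]{GM}. The general principle, however, has been missing. Gowers showed that for two equivalent block bases $(y_n)$, $(z_n)$ in a tight by support space the particular isomorphism $y_n\mapsto z_n$ is diagonal plus strictly singular \cite[Section 7]{G3}. He asked whether the same is true of all operators from subspaces into the space \cite[Problem 5.12]{G2}.

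A.~Manoussakis and A.~Pelczar-Barwacz \cite{MP} found a counterexample, defined on a sum of two block subspaces of $X_U$. They also studied operators from a block subspace $[x_n]$ into an arbitrary tight by support space, and wrote them as $D+S+R$ with $D$ diagonal, $S$ strictly singular and $R$ \textit{diagonal-free}, i.e.\ $\supp Rx_n\cap\supp x_n=\emptyset$ for all $n$. They removed $R$ in two situations: after passing to a subsequence of $(x_n)$, and in the space $X_U$. To our knowledge the decomposition of all operators on a space has been obtained only for concrete spaces, from the special structure of their norms \cite{GM,ABR,MP,AA}.

We prove the general principle. \textit{Every operator on a tight by support space is diagonal plus strictly singular.} The same holds on every subspace spanned by disjointly supported vectors, and in this form the property characterizes tightness by support (Theorem \ref{tight}). Gowers' dichotomy thus becomes a statement about operator algebras (Corollary \ref{dich}), and every tight by support space has a unique unconditional basis (Corollary \ref{unique}).

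These results come from a theorem on an arbitrary unconditional basis (Theorem \ref{comm}): if all commutators of $T$ with coordinate projections are strictly singular, then so is $T-\diag T$. For compact operators on Hilbert space this is a case of the theorem of B.E.~Johnson and S.K.~Parrott \cite{JP}. The operator $T-\diag T$ is a multiple of an average of the corners $P_{\N\setminus A}TP_A$, but the average converges only strongly, and strict singularity does not survive such limits. We replace it, along a given block sequence, by a finite sum. This requires a matrix estimate which holds in all coordinates at once and does not depend on the dimension (Proposition \ref{matrix}). We derive it from the Koml\'os conjecture, proved recently by S.~Guo, E.X.~Fang and J.~Lu \cite{GFL}.

We show next that the operator has to map the block subspace into itself. There is a tight by support space $X_L$ with a block subspace $Y$ and a diagonal-free operator $Y\to X_L$ which is not diagonal plus strictly singular (Theorem \ref{example}). Hence the summand $R$ of \cite{MP} cannot be removed in general, and Gowers' question has a negative answer already for block subspaces. The example also shows that Theorem \ref{comm} fails for unconditional finite-dimensional decompositions (Remark \ref{fdd}).

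\

Let us fix the notation. Scalars are real or complex and operators are bounded. A tight by support basis is unconditional (see \cite{FR,MP}). We always renorm so that an unconditional basis $(e_i)$ is 1-unconditional, that is, $|x|\le|y|$ coordinatewise implies $\|x\|\le\|y\|$. We write $x(i)$ for the coordinates of $x$, $P_A$ for the projection onto $X_A=[e_i:i\in A]$, and $\diag T$ for the diagonal operator with entries $(Te_i)(i)$. For sets of integers $E<F$ means $\max E<\min F$. The algebra of operators on $X$ is $\mathcal L(X)$, its ideal of strictly singular operators is $\mathcal S(X)$, and $[S,T]=ST-TS$. We use Schechter's quantity \cite{Sch}
$$
\Delta(T)=\sup_M\inf_{N\subset M}\|T|_N\|,
$$
where $M,N$ run over closed infinite-dimensional subspaces of the domain. It is a seminorm which vanishes exactly on strictly singular operators, and it satisfies $\Delta(T)\le\|T\|$ and $\Delta(UTV)\le\|U\|\Delta(T)\|V\|$.

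\section{ARBITRARY UNCONDITIONAL BASIS CASE}

In this section $X$ is any Banach space with an unconditional basis $(e_i)$. We need the solution of the Koml\'os conjecture \cite{GFL}, which we quote with the constant from the elementary proof of S.R.~Karingula and S.~Lovett.

\begin{fact}[{\cite{GFL}, \cite[Theorem 1.2]{KL}}]\label{komlos}
For any $v_1,\dots,v_n\in\R^d$ with $\|v_l\|_2\le1$ there are signs $\e_l=\pm1$ with $\|\sum_l\e_lv_l\|_\infty\le36$.
\end{fact}

Separating real and imaginary parts we get the same in $\mathbb C^d$ with the constant $36\sqrt2$. Our main tool is the following consequence.

\begin{proposition}\label{matrix}
Let $(a_{il})_{i,l\in I}$ be a finite scalar matrix with zero diagonal and let $r\in\N$. Then there are a partition of $I$ into $r$ possibly empty classes and unit vectors $\chi_i\in\R^3$, $i\in I$, such that
$$
\Big|\sum_{l\sim i}a_{il}\langle\chi_i,\chi_l\rangle\Big|\le\frac{360}{\sqrt r}\Big(\sum_{l\in I}|a_{il}|^2\Big)^{1/2}\quad\text{for every }i\in I,
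$$
where $l\sim i$ means that $l$ and $i$ lie in the same class.
\end{proposition}

\begin{proof}
Rescaling the rows, we assume that each non-zero row has Euclidean norm one. Put $q_{il}=|a_{il}|^2$ and $Q=(q_{il})$. The transpose $Q^{\mathsf T}$ is a contraction on $\ell_1(I)$, so the series $t=\sum_{k\ge0}(Q^{\mathsf T}/2)^k\mathbf 1$ converges. Since $t=\mathbf 1+Q^{\mathsf T}t/2$, we have
$$
t_l\ge1\quad\text{and}\quad\sum_it_iq_{il}\le2t_l,\qquad l\in I.
$$

The partition comes from an extremal argument familiar from the paving of non-negative matrices (cf.\ \cite{BHKW,BT}). Take classes $A_1,\dots,A_r$ minimizing $\sum_{i\sim l}t_iq_{il}$, the sum being over ordered pairs. Fix $l$ and let $g_p=\sum_{i\in A_p}(t_iq_{il}+t_lq_{li})$. As $q_{ll}=0$, moving $l$ from its class $A_p$ to $A_{p'}$ changes the minimized sum by $g_{p'}-g_p$. Hence $g_p$ is the least of $g_1,\dots,g_r$, whose sum is at most $3t_l$. In particular
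\begin{equation}\label{column}
\sum_{i\sim l}t_iq_{il}\le3t_l/r,\qquad l\in I.
\end{equation}

From now on all indices belong to one fixed class. Define the level $s(i)\ge0$ of $i$ by $4^{s(i)}\le t_i<4^{s(i)+1}$. We choose the vectors $\chi_i$ level by level, starting from the highest one.

Suppose that $\chi_i$ is known whenever $s(i)>s$, and put $\xi_i=\chi_i$ for these $i$. For $i$ of level $s$ take a unit vector $\xi_i\in\R^3$ orthogonal to the real and to the imaginary part of $\sum_{s(l)>s}a_{il}\chi_l$. For $l$ of level $s$ consider the vector
$$
v_l=\big(2^{s(i)-s}a_{il}\langle\xi_i,\xi_l\rangle\big)_{i:\,s(i)\ge s}.
$$
By \eqref{column},
$$
\|v_l\|_2^2\le4^{-s}\sum_{i\sim l}t_iq_{il}\le12/r.
$$
Fact \ref{komlos} gives signs with $\|\sum_{s(l)=s}\e_lv_l\|_\infty\le36\sqrt{24/r}\le180/\sqrt r$. Put $\chi_l=\e_l\xi_l$ for $l$ of level $s$. Since $\chi_i=\pm\xi_i$, we obtain
\begin{equation}\label{level}
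\Big|\sum_{s(l)=s}a_{il}\langle\chi_i,\chi_l\rangle\Big|\le2^{s-s(i)}\frac{180}{\sqrt r}\quad\text{whenever }s(i)\ge s.
\end{equation}

When all levels are done, fix $i$. The indices of level higher than $s(i)$ contribute together zero to $\sum_{l\sim i}a_{il}\langle\chi_i,\chi_l\rangle$, by the choice of $\xi_i$. Summing \eqref{level} over $s\le s(i)$ we get the assertion.
\end{proof}

Given a partition of $\N$ into intervals $I_1<I_2<\dots$ and $S\in\mathcal L(X)$, let $S'=\sum_nP_{I_n}SP_{I_n}$. Averaging over signs which are constant on each $I_n$ shows that the series converges strongly and $\|S'\|\le\|S\|$. The next lemma lets us avoid the assumption that the basis is shrinking.

\begin{lemma}\label{blocks}
Let $S\in\mathcal L(X)$ and let $(x_n)$ be normalized with $\supp x_n\subset I_n$. Then there is an infinite $N\subset\N$ such that for $A=\bigcup_{n\in N}I_n$ the operator $P_AS-S'$ is strictly singular on $Y=[x_n:n\in N]$.
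\end{lemma}

\begin{proof}
Choose a subsequence, and relabel it together with its intervals, so that $h_m=\lim_nP_{I_m}Sx_n$ exists for each $m$ and
$$
\|P_{I_m}Sx_n-h_m\|\le4^{-n},\qquad\|P_{I_n}Sx_m\|\le4^{-n}\qquad\text{for }m<n.
$$
On $Y$ the operator $P_AS-S'$ then differs by a compact operator from the map $H$ given by $Hx_n=\sum_{m<n}h_m$. In particular $H$ is bounded, and
$$
H\Big(\sum_n\alpha_nx_n\Big)=\sum_m\Big(\sum_{n>m}\alpha_n\Big)h_m.
$$
If $H=0$ we are done. Otherwise some $h_m$ is non-zero, so $\sum\alpha_nx_n\mapsto\sum\alpha_n$ is a bounded functional. By unconditionality $(x_n)$ is equivalent to the basis of $\ell_1$. The vectors $h_m$ are disjointly supported and have bounded partial sums, so the formula above factors $H$ through $c_0$. It remains to recall that every operator from $\ell_1$ to $c_0$ is strictly singular.
\end{proof}

\begin{theorem}\label{comm}
Let $X$ be a Banach space with a 1-unconditional basis. Then for every $T\in\mathcal L(X)$
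$$
\Delta(T-\diag T)\le8\sup_{A\subset\N}\Delta([T,P_A]).
$$
In particular $T-\diag T$ is strictly singular if and only if all commutators $[T,P_A]$ are.
\end{theorem}

\begin{corollary}\label{equiv}
For a Banach space $X$ with an unconditional basis the following are equivalent:
\begin{enumerate}
\item[(i)] every operator on $X$ is diagonal plus strictly singular;
\item[(ii)] the algebra $\mathcal L(X)/\mathcal S(X)$ is isomorphic to $\ell_\infty/c_0$;
\item[(iii)] the algebra $\mathcal L(X)/\mathcal S(X)$ is commutative;
\item[(iv)] for each $A\subset\N$ every operator from $X_A$ to $X_{\N\setminus A}$ is strictly singular.
\end{enumerate}
\end{corollary}

\begin{proof}
A diagonal operator is strictly singular exactly when its entries tend to zero, so (i) implies (ii), and clearly (ii) implies (iii). If $T=P_{\N\setminus A}TP_A$, then $T=[T,P_A]$, so (iii) implies (iv). Finally $[T,P_A]=P_{\N\setminus A}TP_A-P_ATP_{\N\setminus A}$ for any $T$, so (iv) implies (i) by Theorem \ref{comm}.
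\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
We can assume that $\diag T=0$. Put $\beta=\sup_A\Delta([T,P_A])$. If $D$ is diagonal with entries in $[-1,1]$, then binary expansion gives $(D+Id)/2=\sum_{k\ge1}2^{-k}P_{B_k}$ for some sets $B_k$. Hence
\begin{equation}\label{diagcomm}
\Delta([T,D])\le2\beta.
\end{equation}

Let $M\subset X$ be an infinite-dimensional subspace. It contains unit vectors $x$ such that both $x$ and $Tx$ vanish on any prescribed finite set of coordinates. By a gliding hump argument $M$ contains an arbitrarily small perturbation of a normalized sequence $(x_n)$ such that, for some partition of $\N$ into intervals $I_1<I_2<\dots$,
\begin{equation}\label{hump}
\supp x_n\subset I_n,\qquad\sum_n\|Tx_n-P_{I_n}Tx_n\|<\infty.
\end{equation}
It suffices therefore to find, for each such $(x_n)$ and each $r\in\N$, a subsequence whose span $Y$ satisfies
\begin{equation}\label{goal}
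\Delta(T|_Y)\le8\beta+720\|T\|/\sqrt r.
\end{equation}

For every $n$ apply Proposition \ref{matrix} to the matrix $a_{il}=(Te_l)(i)\,x_n(l)$, $i,l\in I_n$. Putting the results together we get a partition $\N=A_1\cup\dots\cup A_r$ and unit vectors $\chi_i\in\R^3$, $i\in\N$. For $c=1,2,3$ let $D_c$ be the diagonal operator with entries $(\chi_i(c))_i$. Define
$$
\mathcal E(S)=\sum_{p=1}^rP_{A_p}SP_{A_p},\qquad T_1=\sum_{c=1}^3D_cTD_c,\qquad T_0=\mathcal E(T_1).
$$

\begin{claim}\label{c1}
$\Delta(T-T_0)\le8\beta$.
\end{claim}

Proof of Claim \ref{c1}. As $\sum_cD_c^2=Id$, we have $T-T_1=\sum_c[T,D_c]D_c$, so $\Delta(T-T_1)\le6\beta$ by \eqref{diagcomm}. The operator $\mathcal E(S)$ is the average of $USU$ over the $2^r$ isometries $U=\sum_p\pm P_{A_p}$. Thus $\mathcal E$ does not increase $\Delta$. Since $T-UTU=[T,U]U$, we also get $\Delta(T-\mathcal E(T))\le2\beta$. Now write $T-T_0=(T-\mathcal E(T))+\mathcal E(T-T_1)$.

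\begin{claim}\label{c2}
$\|T_0'x\|\le720\,r^{-1/2}\|T\|\,\|x\|$ for every $x\in[x_n]$.
\end{claim}

Proof of Claim \ref{c2}. Let $x=\sum\alpha_nx_n$ be a finite sum, and let $U_\e$ be the diagonal operator whose entries are independent random signs $\e_l$. For $i\in I_n$ we have
$$
(T_0'x)(i)=\alpha_n\sum_{l\in I_n,\ l\sim i}a_{il}\langle\chi_i,\chi_l\rangle,\qquad(T'U_\e x)(i)=\alpha_n\sum_{l\in I_n}\e_la_{il}.
$$
By Khintchine's inequality $(\sum_l|a_{il}|^2)^{1/2}\le2\,\mathbb E|\sum_l\e_la_{il}|$. Hence coordinatewise
$$
|T_0'x|\le720\,r^{-1/2}\,\mathbb E|T'U_\e x|,
$$
and the claim follows, because $\|T'U_\e x\|\le\|T\|\|x\|$.

Take $A$ and $Y$ given by Lemma \ref{blocks} for $S=T_0$, and write
$$
T=(Id-P_A)T+(P_AT_0-T_0')+P_A(T-T_0)+T_0'.
$$
On $Y$ the first term is compact by \eqref{hump} and the second one is strictly singular. The two claims estimate the other terms, which proves \eqref{goal}.
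\end{proof}

We turn to tight by support bases. The following is a standard gliding hump observation.

\begin{fact}\label{nottight}
If an unconditional basis is not tight by support, then there are a set $A$ and equivalent seminormalized sequences $(u_k)\subset X_A$, $(v_k)\subset X_{\N\setminus A}$ such that $(u_k+v_k)$ is a block sequence.
\end{fact}

\begin{theorem}\label{tight}
An unconditional basis of a Banach space $X$ is tight by support if and only if for every subspace $Y$ spanned by a sequence of disjointly supported vectors, each operator $T:Y\to Y$ has the form $D|_Y+S$ with $D:X\to X$ diagonal and $S$ strictly singular.

In this case $\mathcal L(Y)/\mathcal S(Y)$ is isomorphic to $\ell_\infty/c_0$ for every such infinite-dimensional $Y$, in particular for $X$ itself and for all its block subspaces.
\end{theorem}

\begin{proof}
Let the basis be tight by support and let $Y=[y_n]$, with $y_n$ non-zero and disjointly supported. For any $A\subset\N$ the spaces $[y_n:n\in A]$ and $[y_n:n\notin A]$ have disjoint supports, so every operator between them is strictly singular. Thus Corollary \ref{equiv} applies to the unconditional basis $(y_n)$ of $Y$. A diagonal operator $y_n\mapsto\lambda_ny_n$ is the restriction of a diagonal operator on $X$, with entries $\lambda_n$ on $\supp y_n$.

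If the basis is not tight by support, take $(u_k)$, $(v_k)$ from Fact \ref{nottight}, and let $Y$ be spanned by both sequences. Define $T\in\mathcal L(Y)$ by $Tu_k=v_k$, $Tv_k=0$. For any diagonal $D$ and $u\in[u_k]$ the vectors $Tu$ and $Du$ are disjointly supported. Hence $\|(T-D)u\|\ge\|Tu\|$, and $T-D|_Y$ is not strictly singular.
\end{proof}

A space is \textit{quasi-minimal} if any two of its infinite-dimensional subspaces have isomorphic infinite-dimensional subspaces. By \cite[Theorem 1.4 and Section 7]{G3}, every infinite-dimensional Banach space has a subspace which is HI, or has a tight by support basis, or is quasi-minimal with an unconditional basis. We get the following form of this theorem.

\begin{corollary}\label{dich}
Every infinite-dimensional Banach space has an infinite-dimensional subspace $X$ with one of the following mutually exclusive properties:
\begin{enumerate}
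\item $X$ is HI;
\item $X$ has an unconditional basis, and on every subspace spanned by disjointly supported vectors each operator is diagonal plus strictly singular;
\item $X$ has an unconditional basis and is quasi-minimal.
\end{enumerate}
\end{corollary}

F.~Albiac and J.L.~Ansorena \cite{AA} proved that a space satisfying condition (i) of Corollary \ref{equiv} has a unique seminormalized unconditional basis, up to equivalence and permutation. This gives the first part of the next corollary. The second part extends Gowers' decomposition of the maps $y_n\mapsto z_n$ to arbitrary isomorphisms.

\begin{corollary}\label{unique}
Let $X$ have a tight by support basis. Then $X$ and each of its block subspaces have a unique unconditional basis. Every isomorphism $T$ of a block subspace $Y$ onto a block subspace $Z$ has the form $D|_Y+S$, with $D$ diagonal and $S$ strictly singular.
\end{corollary}

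\begin{proof}
Let $(y_n)$, $(z_n)$ be normalized block bases of $Y$ and $Z$. By the first part there is a permutation $\pi$ such that $Jy_n=z_{\pi(n)}$ defines an isomorphism of $Y$ onto $Z$. The operator $J^{-1}T$ is diagonal with respect to $(y_n)$ plus strictly singular, so it is enough to decompose $J$.

Join $m\ne n$ by an edge if $\supp Jy_n$ meets $\supp y_m$ or $\supp Jy_m$ meets $\supp y_n$. As both bases are block sequences, any $k$ vertices span fewer than $2k$ edges. Every finite subgraph has therefore a vertex of degree at most 3, and the graph is 4-colourable. Let $N$ be a colour class and $B=\bigcup_{n\in N}\supp y_n$. On $[y_n:n\in N]$ the operator $(Id-P_B)J$ is strictly singular by tightness, while $\supp P_BJy_n\subset\supp y_n$. By the second part of \cite[Proposition 1.3]{MP}, an operator on a block subspace of $X$ with the latter property is diagonal plus strictly singular. It remains to add the four decompositions.
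\end{proof}

\section{LADDER SPACE CASE}

In $X_U$ the conclusion of Theorem \ref{tight} holds also for operators from a block subspace into the whole space \cite[Proposition 2.11]{MP}. In this section we show that tightness by support alone does not imply this.

\begin{theorem}\label{example}
There are a Banach space $X_L$ with a tight by support basis, a block subspace $Y\subset X_L$ and a diagonal-free operator $R:Y\to X_L$ such that $R-D|_Y$ is not strictly singular for any diagonal operator $D$ on $X_L$.
\end{theorem}

The basis of $X_L$ will be indexed by the edges and loops of a directed graph. The subspace $Y$ will consist of the functions of the initial vertex, and $R$ will turn them into functions of the final vertex. The norm follows the scheme of \cite{GM0,G}, in the mixed Tsirelson form of \cite{AD}, and Fact \ref{averages}, Lemma \ref{upper} and Proposition \ref{separation} adapt the usual estimates of that method. The new ingredient is a family of weights on the graph, which is small enough to keep $R$ bounded and large enough to separate disjointly supported vectors. We describe it first.

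\

For a finite $V\subset\N$ let $\Gamma(V)=\{(a,b)\in V^2:a\le b\}$. We call $(a,b)$ an \textit{edge} if $a<b$ and a \textit{loop} if $a=b$. Define integers $\rho_h,r_h$, $h\ge0$, recursively. Put $\rho_h=2+\sum_{j<h}r_j$, and by Ramsey's theorem take $r_h$ such that any 4-colouring of the pairs of an $r_h$-element set has a monochromatic subset with $\rho_h+1$ elements.

A set of $\rho_h$ integers splits uniquely as
$$
\{a\}<L_h<L_{h-1}<\dots<L_0,\qquad L_h=\{b\},\quad\#L_j=r_j\ \text{ for }j<h.
$$
Let $L=L_h\cup\dots\cup L_0$. The \textit{ladder of height $h$} on this set is the function $w$ given by
$$
w(a,b)=2^h,\qquad w(p,q)=2^j\ \ (p\in L,\ q\in L_j,\ p<q),\qquad w(q,q)=1\ \ (q\in L),
$$
and equal to zero elsewhere. A \textit{weight} on $\Gamma(V)$ is a non-negative rational multiple of either a ladder on a subset of $V$ or the indicator of a loop. Every weight $w$ has the following property:
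\begin{equation}\label{flow}
\text{for each edge }(p,q)\text{ there is }s\ge q\text{ with }w(p,q)\le2w(q,s).
\end{equation}
Indeed, for a ladder and $q\in L_j$ take $s\in L_{j-1}$ if $j\ge1$, and $s=q$ if $j=0$. For a scalar function $x$ on $\Gamma(V)$ put $w[x]=\max_\gamma w(\gamma)|x(\gamma)|$.

\begin{lemma}\label{refine}
Let $w$ be a weight, $u,v$ disjointly supported functions on $\Gamma(V)$, and $0<\delta\le1/2$. Then there is a weight $w'\le w$ such that, possibly after exchanging $u$ and $v$,
$$
w'[u]\ge\delta^3w[u+v]\quad\text{and}\quad w'[v]\le2\delta\,w'[u].
$$
\end{lemma}

\begin{proof}
We can assume that $w[u+v]=1$. Put $g=w|u+v|$. If $g\ge\delta^3$ at some loop, let $w'$ be the restriction of $w$ to this loop. So assume that $g<\delta^3$ at all loops. After rescaling, $w$ is then a ladder and $g(p,q)=1$ for some edge $(p,q)$, with $q\in L_j$, say. If $j=0$, the ladder of height $0$ on $\{p,q\}$ works.

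Let $j\ge1$. Give each pair $s<s'$ in $L_{j-1}$ one of four colours:
\begin{enumerate}
\item $g(s,s')\ge\delta^2$ and $(s,s')\in\supp u$;
\item $g(s,s')\ge\delta^2$ and $(s,s')\in\supp v$;
\item $g(s,s')<\delta^2$ and $g(q,s)\ge\delta$;
\item $g(s,s')<\delta^2$ and $g(q,s)<\delta$.
\end{enumerate}
Take a monochromatic set with $\rho_{j-1}+1$ elements and delete its largest element, obtaining a set $H$. On $\{q\}\cup H$ the ladder $w$ equals $2^{j-1}$ at all edges and $1$ at all loops, and $w(p,q)=2^j$. Therefore each of the following ladders $w'$ of height $j-1$ satisfies $w'\le w$.

For colour (1) take the ladder on $H$. Its first edge gives $w'[u]\ge\delta^2$. Since $v$ vanishes on all its edges, $w'[v]\le\delta^3$. Colour (2) is symmetric.

For colour (3) take a ladder with the first vertex $q$ and the other vertices in $H$. Then $w'|u+v|$ is at least $\delta$ at the first edge and less than $\delta^2$ elsewhere.

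For colour (4) take a ladder with the first two vertices $p,q$ and the other vertices in $H$. Then $w'|u+v|$ equals $1/2$ at the first edge and is less than $\delta$ elsewhere.

In the last two cases only one of $u,v$ is non-zero at the first edge, and the assertion follows.
\end{proof}

\

We now define the space. Split $\N$ into intervals $V_1<V_2<\dots$ with $\#V_h=\rho_h$. Let $\Gamma_h=\Gamma(V_h)$, and order $\Gamma=\bigcup_h\Gamma_h$ lexicographically. For $x\in c_{00}(\Gamma)$ let $\ran x$ be the smallest interval containing all $h$ with $x|_{\Gamma_h}\ne0$, and write $x\prec y$ if $\ran x<\ran y$.

A \textit{form} is a finitely supported function $\f:\Gamma\to[0,1]$ whose restriction to each $\Gamma_h$ is a weight. It defines the seminorm
$$
\f[x]=\sum_h\max_{\gamma\in\Gamma_h}\f(\gamma)|x(\gamma)|.
$$
Put $n_0=1$, and $m_j=2n_{j-1}$, $n_j=m_j^{m_j+4}$ for $j\ge1$. There are countably many sequences $(j,\f_1,\dots,\f_d)$ with $j$ odd, $d\ge0$ and $\f_i$ forms. Fix an injection $\sigma$ assigning to each of them an even integer greater than $j$. Let $W$ be the smallest set of forms such that:
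\begin{enumerate}
\item[(W1)] every form supported in a single $\Gamma_h$ belongs to $W$;
\item[(W2)] if $\f\in W$ and $\psi\le\f$ is a form, then $\psi\in W$;
\item[(W3)] if $j$ is even, $d\le n_j$ and $\f_1\prec\dots\prec\f_d$ are in $W$, then $m_j^{-1}\sum_i\f_i\in W$;
\item[(W4)] the same holds for odd $j$, provided that each $\f_i$ is obtained by (W3) with the even integer $\sigma(j,\f_1,\dots,\f_{i-1})$.
\end{enumerate}
The forms produced in (W3) and (W4) are said to have \textit{index} $j$. Let $X_L$ be the completion of $c_{00}(\Gamma)$ under the norm $\|x\|=\sup_{\f\in W}\f[x]$. The unit vectors $(e_\gamma)$ are a normalized 1-unconditional basis of $X_L$.

Denote by $\|x\|_j$ the supremum of $\f[x]$ over the forms of index $j$. By minimality of $W$,
\begin{equation}\label{norm}
\|x\|=\max\{\|x\|_\infty,\ \sup_j\|x\|_j\}.
\end{equation}
Note also that $\|x\|_j\le m_j^{-1}\sum_\gamma|x(\gamma)|$. We shall use two simple counts. If $\f_1\prec\dots\prec\f_d$ and $x_1\prec\dots\prec x_N$, then $\f_i[x_k]\ne0$ for at most $d+N$ pairs $(i,k)$, and at most $d$ values of $k$ occur in more than one such pair.

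Call a sequence $x_1\prec x_2\prec\dots$ in the unit ball \textit{flat} if for each $j$ we have $\|x_k\|_j\le1/m_j$ for all large $k$. For instance, indicators of subsets of successive sets $\Gamma_h$ form a flat sequence.

\begin{fact}\label{averages}
The linear span of any sequence $z_1\prec z_2\prec\dots$ of non-zero vectors contains a flat sequence $(x_k)$ with $\|x_k\|\ge1/4$.
\end{fact}

\begin{proof}
Fix $N\ge2$. Suppose that all averages of $N$ successive vectors from the unit ball of the span have norm less than $1/2$. By induction, sums of $N^d$ successive unit vectors of the span have norm at most $(N/2)^d$. For even $j$ choose $d$ with $N^d\le n_j<N^{d+1}$. By (W2) and (W3) these sums have norm at least $N^d/m_j$. Thus $2^d\le m_j$ and $n_j\le Nm_j^{\log_2N}$, which is false for large $j$.

Hence the span of every tail of $(z_k)$ contains such an average $x$ with $1/2\le\|x\|\le1$. Counting pairs gives $\|x\|_j\le(N+n_j)/(Nm_j)\le2/m_j$ whenever $n_j\le N$. Take successive vectors $x/2$ with $N\to\infty$.
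\end{proof}

\begin{lemma}\label{upper}
Let $J\in\N$ and $\theta\ge0$. Let $x_1\prec\dots\prec x_{n_J}$ be vectors in the unit ball, and write $x_F=\sum_{k\in F}x_k$. Assume that
$$
\sum_k\|x_k\|_j\le2\ \text{ for all }j>J,\qquad\|x_F\|_J\le2+\theta\,\#F\ \text{ for all }F.
$$
Then $x=\sum_kx_k$ satisfies $\|x\|\le(\theta+2m_J^{-2})n_J$ and $\|x\|_j\le(\theta+2m_J^{-2})n_J/m_j$ for $j<J$.
\end{lemma}

\begin{proof}
We show by induction on $d\ge0$ that for all $F$
\begin{equation}\label{ind}
\|x_F\|\le(\theta+2^{-d})\#F+m_J^d.
\end{equation}
This is clear for $d=0$. Assume it for $d$, and let $\f=m_j^{-1}\sum_i\f_i$ have index $j<J$. Let $F_i$ be the set of those $k\in F$ for which $\f_i$ is the only summand not vanishing on $x_k$. At most $n_j$ other vectors $x_k$, $k\in F$, have $\f[x_k]\ne0$. Hence $\f[x_F]\le n_j+m_j^{-1}\sum_i\|x_{F_i}\|$. As $n_j\le m_J/2$, we obtain
\begin{equation}\label{small}
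\|x_F\|_j\le(\theta+2^{-d})\#F/m_j+m_J^{d+1},\qquad j<J.
\end{equation}
Together with the assumptions and \eqref{norm} this gives \eqref{ind} for $d+1$.

Now take $d=m_J$ in \eqref{ind} and \eqref{small}, and use $2^{-d}\le m_J^{-2}$ and $m_J^{d+1}=n_Jm_J^{-3}$.
\end{proof}

The next proposition contains all that we need from the coding.

\begin{proposition}\label{separation}
Let $(x_k)$ be a flat sequence, $B\subset\Gamma$, $u_k=P_Bx_k$ and $v_k=x_k-u_k$. Let $\f_k\in W$ satisfy $\inf_k\f_k[u_k]>0$.

(a) If $\eta>0$ and $\f_k[v_k]\le\eta\,\f_k[u_k]$ for all $k$, then the linear span of $(x_k)$ contains a vector $x\ne0$ with $\|x-P_Bx\|\le3\eta\|P_Bx\|$.

(b) If $\f_k[v_k]\to0$, then $P_B$ is not strictly singular on $[x_k]$.
\end{proposition}

\begin{proof}
(a) By (W2) we can assume that $\ran\f_k\subset\ran x_k$ and that $c\le\f_k[u_k]\le2c$ for some $c>0$ and all $k$.

Let first $J$ be even. Starting arbitrarily far, choose alternately $k_1<\dots<k_{n_J}$ and $J=j_0<j_1<\dots<j_{n_J}$ so that
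$$
\|x_{k_s}\|_j\le1/m_j\ \text{ for }j\le j_{s-1},\qquad\|x_{k_s}\|_j\le1/n_J\ \text{ for }j>j_s.
$$
For $j>J$ all but at most one of the numbers $\|x_{k_s}\|_j$ are bounded by $1/n_J$, so their sum is at most 2. Since $|v_k|\le|x_k|$, Lemma \ref{upper} applies to $(v_{k_s})_s$ with $\theta=1/m_J$. Put
$$
u'=\frac{m_J}{2n_J}\sum_su_{k_s},\qquad v'=\frac{m_J}{2n_J}\sum_sv_{k_s},\qquad\psi=\frac1{m_J}\sum_s\f_{k_s}.
$$
Then $\psi$ has index $J$ and
\begin{equation}\label{exact}
\psi[u']\ge c/2,\quad\psi[v']\le\eta c,\quad\|v'\|\le1,\quad\|v'\|_j\le1/m_{\min\{j,J\}}\ \text{ for }j\ne J.
\end{equation}

Let now $J$ be odd. On successive sets of $k$'s build triples $(u_i',v_i',\psi_i)$, $i\le n_J$, as above, using the even integers $J_i=\sigma(J,\psi_1,\dots,\psi_{i-1})$. By (W4),
\begin{equation}\label{lower}
\Big\|\sum_iu_i'\Big\|\ge\frac{c\,n_J}{2m_J}.
\end{equation}
We check the assumptions of Lemma \ref{upper} for $(v_i')$. The integers $J_i$ are distinct and greater than $J$, so \eqref{exact} gives $\sum_i\|v_i'\|_j\le1+n_J/m_{J+1}\le2$ for $j>J$.

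Take a form $\zeta=m_J^{-1}\sum_{l\le d}\zeta_l$ of index $J$. Let $l_0$ be the first $l$ with $\zeta_l\ne\psi_l$, or $d+1$ if there is none. For $l<l_0$ we have $\zeta_l[v_l']\le\eta c$, and $\zeta_l[v_i']=0$ if $i\ne l$. For $l\ge l_0$ the injectivity of $\sigma$ shows that the index $\sigma(J,\zeta_1,\dots,\zeta_{l-1})$ of $\zeta_l$ differs from $J_i$, unless $l=i=l_0$. Apart from this one pair, which contributes at most 1, we thus have $\zeta_l[v_i']\le1/m_{J+1}$. At most $2n_J$ pairs contribute at all. Therefore for every $F$
$$
\zeta\Big[\sum_{i\in F}v_i'\Big]\le\frac1{m_J}\Big(\eta c\,\#F+1+\frac{2n_J}{m_{J+1}}\Big)\le2+\frac{\eta c}{m_J}\#F.
$$
By Lemma \ref{upper} and \eqref{lower},
$$
\Big\|\sum_iv_i'\Big\|\le\Big(\frac{\eta c}{m_J}+\frac2{m_J^2}\Big)n_J\le\Big(2\eta+\frac4{c\,m_J}\Big)\Big\|\sum_iu_i'\Big\|.
$$
For large $J$ the vector $x=\sum_i(u_i'+v_i')$ is as required.

(b) Applying (a) to tails of $(x_k)$ we get unit vectors $z_1\prec z_2\prec\dots$ in $[x_k]$ with $\|z_s-P_Bz_s\|\le2^{-s-1}$. Then $\|P_Bz\|\ge\|z\|/2$ for all $z\in[z_s]$.
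\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We begin with the basis.

\begin{claim}\label{c3}
The basis of $X_L$ is tight by support.
\end{claim}

Proof of Claim \ref{c3}. Otherwise Fact \ref{nottight} gives $A\subset\Gamma$, a constant $C\ge1$ and non-zero vectors $z_1\prec z_2\prec\dots$ such that on their span
\begin{equation}\label{equivalent}
C^{-1}\|P_Ax\|\le\|x-P_Ax\|\le C\|P_Ax\|.
\end{equation}
In this span take a flat sequence $(x_k)$ from Fact \ref{averages}, and choose $\f_k\in W$ with $\f_k[x_k]\ge1/5$. Fix $0<\delta<1/(6C)$.

On each $\Gamma_h$ apply Lemma \ref{refine} to the restrictions of $\f_k$, $P_Ax_k$ and $x_k-P_Ax_k$. Divide the integers $h$ into two groups, according to which of the two vectors plays the role of $u$ in the conclusion. One group carries at least half of $\f_k[x_k]$. Keep the new weights on this group and put zero elsewhere. By (W2) we obtain $\f_k'\in W$ with
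$$
\f_k'[P_Bx_k]\ge\delta^3/10,\qquad\f_k'[x_k-P_Bx_k]\le2\delta\,\f_k'[P_Bx_k],
$$
where $B$ is $A$ or $\Gamma\setminus A$. Passing to a subsequence we make $B$ independent of $k$. Proposition \ref{separation}(a) gives $x\ne0$ in the span with $\|x-P_Bx\|\le6\delta\|P_Bx\|$. This contradicts \eqref{equivalent} and proves the claim.

For $a\in V_h$ put
$$
y_a=\sum_{b\in V_h,\ b\ge a}e_{(a,b)},\qquad Ry_a=\sum_{p\in V_h,\ p<a}e_{(p,a)}.
$$
Then $(y_a)_{a\in\N}$ is a normalized block sequence; let $Y=[y_a]$. If $x=\sum_a\alpha_ay_a$ is a finite sum, then $x(a,b)=\alpha_a$ for all $(a,b)\in\Gamma$, whereas $Rx$ equals $\alpha_b$ at an edge $(a,b)$ and vanishes at loops. By \eqref{flow} we have $\f[Rx]\le2\f[x]$ for every form $\f$. Hence $R$ extends to an operator $Y\to X_L$ of norm at most 2, which is clearly diagonal-free.

Suppose that $S=R-D|_Y$ is strictly singular for some diagonal $D$ with entries $(d_\gamma)$. We shall use the following observation twice. Let $x_k\in Y$ be supported in single successive sets $\Gamma_{h_k}$, and let $B\subset\Gamma$ satisfy $|Sx_k|\ge\frac12|P_Bx_k|$ coordinatewise. As $Sx_k$ is also supported in $\Gamma_{h_k}$, we get $\|Sx\|\ge\frac12\|P_Bx\|$ on $[x_k]$. Thus $P_B$ is strictly singular on $[x_k]$.

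\begin{claim}\label{c4}
$|d_\gamma|<1/2$ for all but finitely many edges $\gamma$.
\end{claim}

Proof of Claim \ref{c4}. Otherwise there are edges $(a_k,b_k)$, lying in successive sets $\Gamma_{h_k}$, at which $|d_\gamma|\ge1/2$. Let $B$ be the set of these edges and $x_k=y_{a_k}$. Since $Rx_k$ vanishes at $(a_k,b_k)$, the observation shows that $P_B$ is strictly singular on $[x_k]$. On the other hand $(x_k)$ is flat, and the ladder $\f_k$ of height $0$ on $\{a_k,b_k\}$ satisfies $\f_k[P_Bx_k]=1$ and $\f_k[x_k-P_Bx_k]=0$. This contradicts Proposition \ref{separation}(b) and proves the claim.

Let finally $B$ be the set of all edges, and let $x_h=\sum_{a\in V_h}y_a$, which is the indicator of $\Gamma_h$. Then $Rx_h=P_Bx_h$. By Claim \ref{c4} there is $h_0$ with $|Sx_h|\ge\frac12P_Bx_h$ for $h\ge h_0$, so $P_B$ is strictly singular on $[x_h:h\ge h_0]$. Let $\f_h$ be $2^{-h}$ times the ladder of height $h$ on $V_h$. It belongs to $W$ by (W1), and
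$$
\f_h[P_Bx_h]=1,\qquad\f_h[x_h-P_Bx_h]=2^{-h}.
$$
As $(x_h)$ is flat, this again contradicts Proposition \ref{separation}(b), and the theorem is proved.
\end{proof}

We end with the observation that Theorem \ref{comm} depends on the coordinates being one-dimensional.

\begin{remark}\label{fdd}
The spaces $E_a=[y_a]\oplus[e_{(a,b)}:(a,b)\in\Gamma]$, $a\in\N$, form an unconditional finite-dimensional decomposition of $Y\oplus X_L$. The operator $(y,x)\mapsto(0,Ry)$ has zero block diagonal and is not strictly singular. Yet its commutator with the projection onto $[E_a:a\in A]$ is strictly singular for every $A\subset\N$, because both corners act between disjointly supported subspaces of $X_L$.
\end{remark}

\end{document}
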